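\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multilinear oscillatory integrals and local $L^2$ averages]
{Multilinear oscillatory integrals and estimates for local $L^2$ averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

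\begin{abstract}
We give a short proof of the theorems of Bergfeldt, Rodr\'iguez-L\'opez, Rule
and Staubach on multilinear oscillatory integral operators with Banach and
quasi-Banach targets. It rests on Plancherel's theorem and H\"older's
inequality on cubes of a suitable size. For phases of order $s$ it also
requires less decay of the amplitude. The original statements turn out to be
false for certain targets $h^p$, $p<1$, when $s<1$ and for the Klein--Gordon
phase. For phases of order $s$ we identify all the cases of failure and prove
the theorem in every other case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the multilinear oscillatory integral operators (OIOs) that
describe the interaction of free dispersive waves, such as water waves,
Schr\"odinger waves and Airy waves. Their global regularity on local Hardy
spaces, Lebesgue spaces and $\bmo$ is the subject of the two main theorems of
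A.~Bergfeldt, S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach \cite{BRRS}.
We make two contributions.
\begin{itemize}
\item We give a direct proof, in which Banach and quasi-Banach targets are
covered by the same computation. No boundedness theorem for oscillatory
integral operators, linear or multilinear, is assumed.
\item We show that the statements in \cite{BRRS} need a correction for some
small target exponents. For phases of order $s$ we find the exact correction.
\end{itemize}

\subsection{Earlier results on multilinear oscillatory integral operators}

\begin{defn}
An \emph{amplitude} $\sigma\in S^m(n,N)$ is a smooth function of $x\in\R^n$ and
$\Xi=(\xi_1,\dots,\xi_N)\in\R^{nN}$ such that
$|\partial_\Xi^\alpha\partial_x^\beta\sigma|\leq
C_{\alpha,\beta}\jap{\Xi}^{m-|\alpha|}$ for all $\alpha,\beta$. Here
$\jap{\Xi}=(1+|\Xi|^2)^{1/2}$.
\end{defn}

\begin{defn}
A \emph{phase of order} $s>0$ is a real-valued function $\varphi$, smooth on
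$\R^n\setminus\{0\}$, such that
$|\partial^\alpha\varphi(\xi)|\leq c_\alpha|\xi|^{s-|\alpha|}$ for all $\alpha$
and all $\xi\neq0$.
\end{defn}

Write $\xi_0=\xi_1+\dots+\xi_N$. Given phases $\varphi_0,\dots,\varphi_N$ and
Schwartz functions $f_j$, set
\[
T^\Phi_\sigma(f_1,\dots,f_N)(x)=\int_{\R^{nN}}\sigma(x,\Xi)\,e^{i\Phi(x,\Xi)}
\prod_{j=1}^N\widehat f_j(\xi_j)\frac{\dd\Xi}{(2\pi)^{nN}},\qquad
\Phi=x\cdot\xi_0+\sum_{j=0}^N\varphi_j(\xi_j).
\]
Let $X^p$ be the local Hardy space $h^p$ if $0<p\leq1$, $L^p$ if $1<p<\infty$,
and $\bmo$ if $p=\infty$. Throughout, $t_+=\max(t,0)$ and
\[
p_1,\dots,p_N\in(0,\infty],\qquad \frac1{p_0}=\sum_{j=1}^N\frac1{p_j},\qquad
E:=\sum_{j=1}^N\Big(\frac1{p_j}-\frac12\Big)_+ .
\]
In particular $p_j\geq p_0$. We call $T^\Phi_\sigma$ \emph{bounded} if it has a
bounded multilinear extension $X^{p_1}\times\dots\times X^{p_N}\to X^{p_0}$.
In \cite[Theorems 1.3 and 1.4]{BRRS}, boundedness is asserted for
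\begin{equation}\label{eq:old}
m\leq-\kappa\sum_{j=0}^N\Big|\frac1{p_j}-\frac12\Big|
\end{equation}
in the following two situations.
\begin{enumerate}[label=\textit{\alph*})]
\item Here $n,N\geq2$ and $\kappa=n-1$. Either the phases are positively
homogeneous of degree one and $p_0>n/(n+1)$, or they all equal $\jap{\xi}$.
\item Here the phases have order $s$ and $\kappa=ns$. Either
$p_0>n/(n+\min(1,s))$, or the phases are smooth on $\R^n$.
\end{enumerate}
The homogeneous case with Banach targets goes back to Rodr\'iguez-L\'opez, Rule
and Staubach \cite{RRS}. The argument in \cite{BRRS} starts from the end-point
linear theorems of \cite{RRS,CISY} and treats three frequency regimes for a list
of end-point exponents. It uses vector-valued inequalities, the maximal
functions of Peetre and Park, bounds for multilinear pseudodifferential
operators and multilinear interpolation. For the targets $L^2$ and $\bmo$ it
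invokes the Carleson measure arguments of \cite{RRS}.

Other proofs were given by T.~Kato, A.~Miyachi and N.~Tomita \cite{KMTwave} for
homogeneous phases of degree one, and by these authors and N.~Shida
\cite{KMST1} for $|\xi|^s$. They combine the linear theorems with estimates for
flag paraproducts. They cover $N=2$, $\varphi_0=0$, $p_1,p_2\geq1$, amplitudes
independent of $x$, and Lebesgue or $\mathrm{BMO}$ targets. Those papers and
\cite{KMST2} also improve \eqref{eq:old} for particular phases and exponents.

\subsection{Synopsis of the results}

\begin{thm}\label{thm:FIO}
Let $n,N\geq2$ and $\sigma\in S^m(n,N)$, where $m$ satisfies \eqref{eq:old} with
$\kappa=n-1$. Then $T^\Phi_\sigma$ is bounded in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\varphi_j$ is smooth off the origin and positively homogeneous of
degree one, and $p_0>n/(n+1)$.
\item Every $\varphi_j$ equals $\jap{\xi}$, and
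\begin{equation}\label{eq:KG}
\frac1{p_0}<\frac{n+1}2+(n-1)E .
\end{equation}
\end{enumerate}
\end{thm}

For phases of order $s$, put $\theta_0=\max(\frac12,1-\frac1{p_0})$,
$\theta_j=\max(\frac12,\frac1{p_j})$ for $j\geq1$, and
\[
m_1=-ns\Big(\sum_{j=0}^N\theta_j-1\Big),\qquad
\gamma=n\Big((1-s)\Big(\frac1{p_0}-1\Big)\Big)_+-ns\,\theta_0 .
\]
One has $\gamma\geq0$ exactly when $s<1$ and $p_0\leq2(1-s)/(2-s)$.

\begin{thm}\label{thm:main}
Let $n,N\geq1$, $s>0$ and $\sigma\in S^m(n,N)$, and let
$\varphi_0,\dots,\varphi_N$ be phases of order $s$. Assume that $p_0>n/(n+s)$ or
that all the phases are smooth on $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma<0$ or $N=1$, then $T^\Phi_\sigma$ is bounded when $m\leq m_1$.
\item If $\gamma\geq0$ and $N\geq2$, then $T^\Phi_\sigma$ is bounded when
$m\leq m_1-\gamma$ and $m<m_1$. For every other $m$ it is unbounded for some
$\sigma\in S^m(n,N)$ and some smooth phases of order $s$.
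\end{enumerate}
\end{thm}

\begin{rem}
For $\kappa=ns$ the right-hand side of \eqref{eq:old} equals
\[
m_1-ns\big(E+(\tfrac12-\tfrac1{p_0})_+\big)\leq m_1 .
\]
So Theorem \ref{thm:main} proves assertion \textit{b}) for every choice of
$n,N,s,m,p_j$ for which that assertion is true. Part (i) alone contains all of
\textit{b}) when $s\geq1$ or $p_0\geq1$. It also contains the whole range
$p_0>n/(n+\min(1,s))$ when $n\geq2$ or $s\geq1/2$. Section \ref{sec:sharp}
gives explicit parameters for which \textit{b}) is false.
\end{rem}

\begin{rem}
Theorem \ref{thm:FIO}(i) is the homogeneous part of \textit{a}) in full. Since
$1/p_0\leq N/2+E$, condition \eqref{eq:KG} is automatic for $N\leq n$, and
hence for bilinear operators. It cannot be dropped in general: if
$p_1,\dots,p_N\geq2$ and equality holds in \eqref{eq:old}, it is necessary. We
do not settle the Klein--Gordon cases in which \eqref{eq:KG} fails and $E>0$.
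\end{rem}

The idea of the proof is as follows. A wave of frequency $2^k$ with a phase of
order $s$ travels a distance of at most about $2^{k(s-1)}$. If functions are
measured by their $L^2$ averages on cubes of that size, then $e^{i\varphi(D)}$
costs nothing. On each cube we place the two highest frequencies, counting the
output, in $L^2$, and the others in $L^\infty$. Bernstein's inequality then
gives geometric decay in the frequency gaps, and H\"older's inequality for
sequences sums the pieces. For Theorem \ref{thm:FIO} we use smaller cubes.

Several ingredients are borrowed. Amalgam norms at the unit scale were used by
Kato, Miyachi and Tomita \cite{KMT} for multilinear symbols of type $S_{0,0}$,
and $m_1$ is $s$ times their critical order. See also \cite{MT} for bilinear
symbols of type $S_{\rho,\rho}$. The separation of variables is that of
R.~Coifman and Y.~Meyer \cite{CM}, and the angular decomposition is that of
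A.~Seeger, C.~Sogge and E.~M.~Stein \cite{SSS}. Our use of atoms follows the
linear theory \cite{Miyachi,SSS}, and end-point estimates with $\ell^p$ sums
over the frequencies appear in work of K.~Rogers and Seeger \cite{RS}. The gain
obtained from local $L^2$ averages plays the role of the decaying Carleson norms
in \cite{RRS,BRRS}. From those papers we also take the splitting of frequencies
modulo three.

Section \ref{sec:prelim} introduces the amalgam norms, and Section
\ref{sec:sharp} contains the counterexamples, which are not used later. The
linear estimates are in Section \ref{sec:linear}. Section \ref{sec:decomp}
reduces both theorems to one inequality, which is verified in Section
\ref{sec:proofs}.

\section{Definitions and preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\leq CB$, where $C$ is independent of the
functions, frequencies and scales under consideration. The letter $L$ denotes an
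integer which may be taken as large as we wish.

Fix a smooth, radially decreasing $\vartheta$ which equals $1$ for $|\xi|\leq1$
and $0$ for $|\xi|\geq2$. Put $\psi_{-1}=0$, $\psi_0=\vartheta$ and
$\psi_k=\vartheta(2^{-k}\cdot)-\vartheta(2^{1-k}\cdot)$ for $k\geq1$, so that
$\sum_k\psi_k=1$. The symbol of
\[
P_k:=\tilde\psi_k(D),\qquad \tilde\psi_k:=\psi_{k-1}+\psi_k+\psi_{k+1},
\]
equals one on the support of $\psi_k$. We use the quasi-norm
$\norm{f}_{h^p}=\norm{\sup_{0<t\leq1}|\vartheta(tD)f|}_{L^p}$. Then
$\norm{\cdot}_{X^p}^{\min(1,p)}$ is subadditive, and each $P_k$ maps $X^p$
continuously into $L^\infty$. We quote four classical facts about these spaces.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:atoms} Let $p\leq1$. Every $f\in h^p$ is a sum
$\sum_\iota\lambda_\iota a_\iota$ of multiples of atoms, with
$\norm{\lambda}_{\ell^p}\lesssim\norm{f}_{h^p}$. An atom is supported in a cube
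of side $\rho\leq1$ and bounded by $\rho^{-n/p}$. If $\rho<1$, its moments of
order at most $M=\lfloor n(1/p-1)\rfloor$ vanish \cite{Gold}.
\item\label{H:psido} The dual of $h^1$ is $\bmo$, and linear pseudodifferential
operators with symbols in $S^0(n,1)$ are bounded on every $X^p$ \cite{Gold}.
\item\label{H:LP} If $p\geq2$, then
$\norm{(\norm{P_kf}_{L^p})_k}_{\ell^p}\lesssim\norm{f}_{X^p}$. If $p\leq2$ and
$\operatorname{supp}\widehat g_k\subset\operatorname{supp}\psi_k$, then
$\norm{\sum_kg_k}_{X^p}\lesssim\norm{(\norm{g_k}_{L^p})_k}_{\ell^p}$. These are
the elementary embeddings between $F^0_{p,2}$ and $B^0_{p,p}$
\cite[Sections 2.3 and 2.5]{Triebel}.
\item\label{H:interp} Let $H$ be a Hilbert space and $\mu$ a measure. A linear
map which is bounded from $h^1$ to $L^1(\mu;H)$ and from $L^2$ to $L^2(\mu;H)$
is bounded from $L^p$ to $L^p(\mu;H)$ for $1<p<2$. This is real interpolation
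\cite{FRS}, since $h^1$ contains the usual Hardy space.
\end{enumerate}

\begin{defn}
For $r>0$ let $\mathcal Q_r$ be the grid of cubes $r(\nu+[0,1)^n)$,
$\nu\in\Z^n$. For $0<p,q\leq\infty$, the \emph{amalgam norm at scale $r$} is
\[
\norm{u}_{p,q;r}=r^{n(1/p-1/q)}
\big\Vert(\norm{u}_{L^q(Q)})_{Q\in\mathcal Q_r}\big\Vert_{\ell^p}.
\]
\end{defn}

This is the $L^p$ norm of the function obtained by replacing $u$ on each cube by
its $L^q$ average. It increases with $q$ and equals $\norm{u}_{L^p}$ when $q=p$.
It satisfies H\"older's inequality in the two exponents simultaneously, so its
logarithm is convex in $1/q$. Translating $u$, or replacing $r$ by a comparable
number, changes it by a bounded factor, because each cube of one grid meets
boundedly many cubes of the other.

\begin{lem}\label{lem:amalgam}
Let $0<p\leq\infty$ and $1\leq q\leq\tilde q\leq\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
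\item For all $r,r'>0$,
\begin{equation}\label{eq:scale}
\norm{u}_{p,q;r}\lesssim\max\big(1,(r/r')^{n(1/p-1/q)}\big)\norm{u}_{p,q;r'}.
\end{equation}
\item Let $T$ be a convolution operator and $\lambda>n/\min(1,p)$. Suppose that
\[
\norm{T(\one_Qu)}_{L^{\tilde q}(Q+r\nu)}\leq A\jap{\nu}^{-\lambda}
\norm{u}_{L^q(Q)}\qquad(Q\in\mathcal Q_r,\ \nu\in\Z^n).
\]
Then $\norm{Tu}_{p,\tilde q;r}\lesssim A\,r^{n(1/q-1/\tilde q)}\norm{u}_{p,q;r}$.
\item If $2^kr\geq1$, then we have Bernstein's inequality
\begin{equation}\label{eq:bern}
\norm{P_ku}_{p,\tilde q;r}\lesssim(2^kr)^{n(1/q-1/\tilde q)}\norm{u}_{p,q;r}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we may assume that $r/r'$ is a power of two. Each cube of the coarser grid
then consists of a fixed number $J$ of cubes of the finer one. On these $J$
cubes apply $\norm{\cdot}_{\ell^a}\leq J^{(1/a-1/b)_+}\norm{\cdot}_{\ell^b}$,
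with $(a,b)=(q,p)$ if $r\geq r'$ and $(a,b)=(p,q)$ otherwise.

Part (ii) follows from the triangle inequality in $L^{\tilde q}$ and the
inclusion $\ell^{\min(1,p)}*\ell^p\subset\ell^p$.

For (iii), let $1-1/t=1/q-1/\tilde q$. The kernel of $P_k$ is
$O(2^{kn}\jap{2^kx}^{-L})$ for every $L$. Its $L^t$ norm on $r\nu+[-r,r]^n$ is
therefore $O(2^{kn(1-1/t)}\jap{\nu}^{-L})$. Now use Young's inequality and (ii).
\end{proof}

\section{On the necessity of the restrictions on the exponents}\label{sec:sharp}

In this section $(\varphi,\kappa)$ is either $((1-\vartheta(\xi))|\xi|^s,\,ns)$
with $0<s<1$, or $(\jap{\xi},\,n-1)$ with $n\geq2$. Both phases are smooth. The
Hessian of $|\xi|^s$ has rank $n$, that of $|\xi|$ has rank $n-1$, and
$e^{i(\jap{\xi}-|\xi|)}$ is a symbol of order zero for $|\xi|\geq1$. Stationary
phase \cite[Chapter VIII]{Stein} thus gives the usual dispersive estimate: for
fixed $g$ with $\widehat g\in\mathcal C_c^\infty(\R^n\setminus\{0\})$,
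\begin{equation}\label{eq:disp}
\norm{e^{\pm i\varphi(D)}[g(2^k\cdot)]}_{L^\infty}\lesssim2^{-k\kappa/2},
\qquad k\geq0 .
\end{equation}

\begin{prop}\label{prop:sharp}
Let $N\geq2$, $p_0<1$ and $\varphi_0=\varphi$. For $j\geq1$ let
$\varphi_j=\varphi$ if $p_j\geq2$, and $\varphi_j=0$ otherwise. If
$T^\Phi_\sigma$ is bounded for every $\sigma\in S^m(n,N)$, then
\[
m\leq m_2:=-n\Big(\frac1{p_0}-1\Big)
-\kappa\sum_{j=1}^N\Big(\frac12-\frac1{p_j}\Big)_+ .
\]
The inequality is strict if $n(1/p_0-1)=\kappa(1/p_0-1/2)$.
\end{prop}

\begin{proof}
Choose $\widehat g\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ which is
non-negative, and positive for $1\leq|\xi|\leq N$. This annulus contains $N$
vectors with sum zero, so $c:=\int g^N>0$. Choose
$\zeta\in\mathcal C_c^\infty(\R^{nN}\setminus\{0\})$ equal to one on
$(\operatorname{supp}\widehat g)^N$. Let $k$ run over the positive multiples of
an integer so large that the functions $\zeta(2^{-k}\cdot)$ have disjoint
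supports. Set
\[
\sigma(\Xi)=\sum_k2^{km}\zeta(2^{-k}\Xi),\qquad
f_j=e^{-i\varphi_j(D)}[g(2^k\cdot)],\qquad \delta_k=2^{kn}g^N(2^k\cdot).
\]
Then $\sigma\in S^m(n,N)$ and
$T^\Phi_\sigma(f_1,\dots,f_N)=2^{k(m-n)}e^{i\varphi(D)}\delta_k$. Moreover
\[
\norm{f_j}_{X^{p_j}}\lesssim2^{-kn/p_j-k\kappa(1/2-1/p_j)_+}.
\]
This follows from \ref{H:LP} if $p_j<2$, and from \eqref{eq:disp} and
Plancherel's theorem if $p_j\geq2$. Boundedness therefore gives
$\norm{e^{i\varphi(D)}\delta_k}_{h^{p_0}}\lesssim2^{k(m_2-m)}$.

Let $K_l$ be the kernel of $e^{i\varphi(D)}\psi_l(D)$, and let
$S=\sup_{l\geq1}|K_l|$. Since $K_l*\delta_k\to cK_l$ pointwise, Fatou's lemma
yields
\[
0<\norm{S}_{L^{p_0}}\lesssim\liminf_{k\to\infty}2^{k(m_2-m)}.
\]
Hence $m\leq m_2$, and $m=m_2$ forces $S\in L^{p_0}$.

Suppose now that $n(1/p_0-1)=\kappa(1/p_0-1/2)$, and put
$H_l=2^{l(n-\kappa/2)}$. Then $H_l^{2-p_0}=2^{ln}$, which is comparable to
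$\norm{K_l}_{L^2}^2$. Also $|K_l|\lesssim\min(S,H_l)$ by \eqref{eq:disp}.
Summing two geometric series, we get
\[
\sum_{l\geq1}H_l^{p_0-2}|K_l(x)|^2\lesssim S(x)^{p_0}.
\]
The left-hand side has infinite integral, so $S\notin L^{p_0}$.
\end{proof}

\subsection{Phases of order $s$}
If $\gamma\geq0$, then $s<1$, $p_0<1$,
$\gamma=n(1/p_0-1)-ns(1/p_0-1/2)$ and $m_2=m_1-\gamma$. So Proposition
\ref{prop:sharp} proves the negative statement in Theorem \ref{thm:main}(ii).

For an example, take $n=1$, $N=2$, $s=0.1$ and $1/p_1=1/p_2=0.54$. Then
$1/p_0=1.08<1+s$. Condition \eqref{eq:old} allows $m=-0.066$, whereas
$m_2=-0.08$. For smooth phases in any dimension, take $N=2$, $p_1=p_2=1$ and
$s<2/5$. Then \eqref{eq:old} allows $m=-5ns/2$, whereas $m_2=-n$.

\subsection{The Klein--Gordon phase}
Let $p_1,\dots,p_N\geq2$ and $p_0<1$, and let equality hold in \eqref{eq:old}.
Then $m-m_2=1/p_0-(n+1)/2$, so Proposition \ref{prop:sharp} shows that
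\eqref{eq:KG} is necessary. For example, assertion \textit{a}) fails for
$L^2\times L^2\times L^2\to h^{2/3}$ in the plane.

\begin{rem}
These examples conflict with the following step in the proof of
\cite[Lemma 7.3]{BRRS}. There a fixed low-frequency cut-off is bounded on
$L^{p_0}$, uniformly in $k$, on functions with frequencies $O(2^k)$. For $p_0<1$
the functions $\delta_k$ show that a factor $2^{kn(1/p_0-1)}$ is lost.
\end{rem}

\section{Basic amalgam estimates for oscillatory integral operators}
\label{sec:linear}

We treat two settings together. Theorem \ref{thm:main} needs only the first.
\begin{enumerate}
\item[(O)] $\varphi$ has order $s$. Put $\kappa=ns$, $r_k=2^{k(s-1)}$ and
$\Lambda(r)=1$.
\item[(W)] $n\geq2$, and $\varphi$ is as in Theorem \ref{thm:FIO}(i) or equals
$\pm\jap{\xi}$. Put $s=1$, $\kappa=n-1$, $r_k=2^{-k}$ and
$\Lambda(r)=\max(1,r^{1-n})$.
\end{enumerate}
In both settings $2^kr_k\geq1$ and
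\begin{equation}\label{eq:Lambda}
\Lambda(r)(2^kr)^n\geq2^{k\kappa}\quad(r\geq r_k),\qquad
\Lambda(r)\leq r^{-\kappa}\quad(r\leq1).
\end{equation}
Throughout this section we assume that $p>n/(n+s)$ or that $\varphi$ is smooth
on $\R^n$, and we write $\delta=|1/p-1/2|$. Let $U_k=e^{i\varphi(D)}\psi_k(D)$,
so that $U_k=P_kU_k=U_kP_k$. The next proof shows that $U_k$ has an integrable
kernel. Thus $U_kf:=U_kP_kf$ is defined for all $f\in X^p$.

\begin{lem}\label{lem:local}
For $k\geq0$ and $r\geq r_k$ one has
$\norm{U_kg}_{p,2;r}\lesssim\Lambda(r)^{\delta}\norm{g}_{p,2;r}$.
\end{lem}

\begin{proof}
\textbf{Case I. $k=0$.} Here $r\geq1$. For $|\xi|\leq2$ we have
$|\partial^\alpha(e^{i\varphi}-1)|\lesssim|\xi|^{s-|\alpha|}$. Split
$(e^{i\varphi}-1)\psi_0$ smoothly into pieces on which $|\xi|$ is comparable to
$2^{-l}$, and integrate by parts. This bounds the kernel of $U_0$ by a multiple
of
\[
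\sum_{l\geq0}2^{-l(n+s)}\jap{2^{-l}x}^{-L}\lesssim\jap{x}^{-n-s}.
\]
Its $L^1$ norm on $r\nu+[-r,r]^n$ is therefore $O(\jap{\nu}^{-n-s})$, and Lemma
\ref{lem:amalgam}(ii) applies. If $\varphi$ is smooth, the kernel is a Schwartz
function and $n+s$ can be replaced by $L$.

\smallskip
\textbf{Case II. $k\geq1$, in setting (O), or in setting (W) with $r\geq1$.}
Here $|\partial^\alpha(e^{i\varphi}\psi_k)|\lesssim2^{k(s-1)|\alpha|}\leq
r^{|\alpha|}$. If $g$ is supported in $[0,r)^n$, Plancherel's theorem and the
Leibniz rule give
\[
\norm{(x/r)^\alpha U_kg}_{L^2}\lesssim
\sum_{\beta\leq\alpha}\norm{(x/r)^\beta g}_{L^2}\lesssim\norm{g}_{L^2}
\]
for all $\alpha$. So Lemma \ref{lem:amalgam}(ii) applies with any $\lambda$.

\smallskip
\textbf{Case III. Setting (W) with $2^{-k}\leq r<1$.}
It suffices to treat $p\leq1$. The range $1<p\leq2$ then follows from
Plancherel's theorem and Riesz--Thorin interpolation in $\ell^p(L^2)$, and the
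range $p>2$ follows by duality. By the $p$-triangle inequality and translation
we may assume that $g$ is supported in $[0,r)^n$. We may also assume that
$\varphi$ is homogeneous. Indeed, the factor $e^{\pm i(\jap{\xi}-|\xi|)}$ can be
absorbed into $\psi_k$ without affecting the bounds
$|\partial^\alpha\psi_k|\lesssim2^{-k|\alpha|}\leq r^{|\alpha|}$.

Take a partition of unity $\sum_\omega\chi_\omega=1$, homogeneous of degree zero
and indexed by $O(r^{(1-n)/2})$ unit vectors $\omega$. We choose it so that the
$\chi_\omega$ are supported in boundedly overlapping cones
$\Gamma_\omega=\{|\xi/|\xi|-\omega|\leq r^{1/2}\}$ and satisfy
$|\partial^\alpha\chi_\omega|\lesssim(r^{1/2}|\xi|)^{-|\alpha|}$. Fix $\omega$,
and use orthonormal coordinates $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$ in which
$\omega=(1,0)$. Put
\[
h(\xi)=\varphi(\xi)-\nabla\varphi(\omega)\cdot\xi,\qquad
y=x+\nabla\varphi(\omega),\qquad \eta=(r\xi_1,r^{1/2}\xi').
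\]
Then $v_\omega:=U_k\chi_\omega(D)g$, as a function of $y$, has Fourier transform
$e^{ih}\chi_\omega\psi_k\widehat g$.

We claim that all $\eta$-derivatives of $e^{ih}\chi_\omega\psi_k$ are $O(1)$. On
its support we have $\eta_1\gtrsim1$, and $z:=\eta'/\eta_1$ is bounded. By
homogeneity,
\[
h(\xi)=\eta_1\cdot r^{-1}h(1,r^{1/2}z),\qquad
\chi_\omega(\xi)=\chi_\omega(1,r^{1/2}z).
\]
By Euler's identity, $h(1,\cdot)$ vanishes to second order at the origin. Hence
$r^{-1}h(1,r^{1/2}z)$ and $\chi_\omega(1,r^{1/2}z)$ are $O(1)$ together with all
their $z$-derivatives. It follows that $\partial_\eta^\alpha h$ and
$\partial_\eta^\alpha\chi_\omega$ are $O(1)$ for $|\alpha|\geq1$. The same is
true of $\partial_\eta^\alpha\psi_k$, and the claim follows.

Let $w_\omega(x)=1+|y_1|/r+|y'|/r^{1/2}$. Plancherel's theorem, the claim and the
bounded overlap of the cones give
\[
\sum_\omega\norm{w_\omega^Lv_\omega}_{L^2}^2\lesssim
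\sum_\omega\sum_{|\beta|\leq L}r^{-2|\beta|}
\norm{\partial^\beta\widehat g}_{L^2(\Gamma_\omega)}^2\lesssim\norm{g}_{L^2}^2 .
\]
On each $Q\in\mathcal Q_r$ the weight $w_\omega$ is comparable to a constant
$w_{\omega,Q}$. If $L':=2Lp/(2-p)>n$, then
$\sum_Qw_{\omega,Q}^{-L'}\lesssim r^{-n}\int w_\omega^{-L'}\lesssim r^{(1-n)/2}$.
H\"older's inequality in the pair $(\omega,Q)$ now yields
\[
\sum_Q\norm{U_kg}_{L^2(Q)}^p\leq\sum_{\omega,Q}\norm{v_\omega}_{L^2(Q)}^p
\lesssim\Big(\sum_{\omega,Q}w_{\omega,Q}^{-L'}\Big)^{1-p/2}\norm{g}_{L^2}^p
\lesssim r^{(1-n)p\delta}\norm{g}_{L^2}^p .\qedhere
\]
\end{proof}

We shall measure inputs and outputs, respectively, by
\begin{align}
b_{p,k}(f)&=\sup_{r\geq r_k}\ \Lambda(r)^{-\delta}(2^kr)^{-n(1/p-1/2)_+}
\norm{U_kf}_{p,2;r},\label{eq:in}\\
[G]_{p,k}&=\inf_{r\geq r_k}\ \Lambda(r)^{\delta}(2^kr)^{n(1/2-1/p)_+}
\norm{G}_{p,2;r}.\label{eq:out}
\end{align}

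\begin{prop}\label{prop:linear}
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\norm{(b_{p,k}(f))_k}_{\ell^p}\lesssim\norm{f}_{X^p}$.
\item Let $c_k$ be smooth functions with
$\sup_k\norm{\partial^\beta c_k}_{L^\infty}<\infty$ for every $\beta$. Then
\[
\Big\Vert\sum_kc_k\,U_kG_k\Big\Vert_{X^p}\lesssim
\norm{([G_k]_{p,k})_k}_{\ell^p},
\]
and the series converges in $\mathscr S'$ if the right-hand side is finite.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $p\geq2$, Lemma \ref{lem:local} and
$\norm{\cdot}_{p,2;r}\leq\norm{\cdot}_{L^p}$ give
$b_{p,k}(f)\lesssim\norm{P_kf}_{L^p}$. Now use \ref{H:LP}.

Let $p\leq1$. By \ref{H:atoms} it is enough to find $\eps>0$ such that
$b_{p,k}(a)\lesssim\min(2^k\rho,(2^k\rho)^{-1})^\eps$ for every atom $a$ on a
cube of side $\rho$ and centre $x_0$. Let $r\geq r_k$, and suppose first that
$2^k\rho\geq1$. By Lemma \ref{lem:local}, \eqref{eq:scale} and
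\eqref{eq:Lambda},
\begin{align*}
\norm{U_ka}_{p,2;r}&\lesssim\Lambda(r)^\delta\norm{a}_{p,2;r}
\lesssim\Lambda(r)^\delta(r/\rho)^{n\delta}&&\text{if } r\geq\rho,\\
\norm{U_ka}_{p,2;r}&\lesssim\norm{U_ka}_{p,2;\rho}
\lesssim\Lambda(\rho)^\delta\leq\rho^{-\kappa\delta}&&\text{if } r<\rho.
\end{align*}
Dividing by $\Lambda(r)^\delta(2^kr)^{n\delta}\geq2^{k\kappa\delta}$, we get
$b_{p,k}(a)\lesssim(2^k\rho)^{-\delta\min(n,\kappa)}$. If instead $2^k\rho<1$,
the vanishing moments and Taylor's formula give
\[
|P_ka(x)|\lesssim(2^k\rho)^{\eps}\,2^{kn/p}\jap{2^k(x-x_0)}^{-L},\qquad
\eps=M+1-n(1/p-1)>0 .
\]
Thus $\norm{P_ka}_{p,2;2^{-k}}\lesssim(2^k\rho)^\eps$. By \eqref{eq:scale} and
Lemma \ref{lem:local}, $b_{p,k}(a)\lesssim(2^k\rho)^\eps$.

Let $1<p<2$, and fix any scales $t_k\geq r_k$. Give the pair $(k,Q)$, where
$Q\in\mathcal Q_{t_k}$, the mass $\mu(k,Q)=2^{-kn}/\Lambda(t_k)$. Put
$Ff(k,Q)=\mu(k,Q)^{-1/2}\one_QU_kf$. For every $q\in[1,2]$,
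\[
\norm{Ff}_{L^q(\mu;L^2)}^q=\sum_k\big(\Lambda(t_k)(2^kt_k)^n\big)^{q/2-1}
\norm{U_kf}_{q,2;t_k}^q .
\]
We have bounded this for $q=1$ and $q=2$, uniformly in $(t_k)$. So
\ref{H:interp} bounds it for $q=p$, and we take the supremum over $(t_k)$.

(ii) Suppose first that all $c_k=1$. If $p\leq2$, then
$\norm{\cdot}_{L^p}\leq\norm{\cdot}_{p,2;r}$, so
$\norm{U_kG_k}_{L^p}\lesssim[G_k]_{p,k}$ by Lemma \ref{lem:local}. Now use
\ref{H:LP}. If $p>2$, H\"older's inequality gives
$|\langle U_kG_k,g\rangle|\leq[G_k]_{p,k}\,b_{p',k}(g)$, where $b_{p',k}$ is
formed with the phase $-\varphi$. The result follows from (i) and duality.

For general $c_k$, restrict $k$ to one residue class modulo three. The symbol
$B(x,\xi)=\sum_kc_k(x)\tilde\psi_k(\xi)$ lies in $S^0(n,1)$, and
$B\psi_k=c_k\psi_k$ for $k$ in that class. Therefore
$\sum_kc_kU_kG_k=B(x,D)\sum_kU_kG_k$, and \ref{H:psido} finishes the proof.
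\end{proof}

\section{Frequency decomposition of the multilinear operator}\label{sec:decomp}

Assume the hypotheses of either theorem; in particular $m\leq0$. Consider those
$\kk=(k_0,\dots,k_N)$ for which
$\Psi_\kk(\Xi)=\prod_{j=0}^N\psi_{k_j}(\xi_j)$ is not identically zero. These
functions sum to one. Put
\[
k=\max_{0\leq j\leq N}k_j,\qquad d_j=k-k_j .
\]
Each of $|\xi_0|,\dots,|\xi_N|$ is at most the sum of the others. Hence there is
a constant $C_N$ such that
\begin{equation}\label{eq:two}
d_j\leq C_N\quad\text{for at least two indices } j\in\{0,\dots,N\}.
\end{equation}

On the support of $\Psi_\kk$ we have $|\xi_j|\leq2^{k+1}$ for all $j$, and
$\jap{\Xi}\geq c2^k$ for a fixed $c>0$. Choose a cut-off $\zeta_k(\Xi)$ which
equals one where these inequalities hold. We take it to be supported where
$2^{-k}\Xi\in[-3,3]^{nN}$ and $\jap{\Xi}\geq c2^{k-1}$, with
$|\partial^\alpha\zeta_k|\lesssim2^{-k|\alpha|}$. All derivatives of
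$2^{-km}(\sigma\zeta_k)(x,2^k\Xi)$ are bounded uniformly in $k$. Expanding this
function in a Fourier series on $[-\pi,\pi]^{nN}$, we obtain
\[
\sigma(x,\Xi)=2^{km}\sum_{\nu\in\Z^{nN}}\jap{\nu}^{-L}c_{k,\nu}(x)\,
e^{i2^{-k}\nu\cdot\Xi}\qquad\text{on }\operatorname{supp}\Psi_\kk .
\]
Each derivative of $c_{k,\nu}$ is bounded uniformly in $k$ and $\nu$. Write
$U^j_k$ for the operator $U_k$ with phase $\varphi_j$, and
$\nu=(\nu_1,\dots,\nu_N)$. Then
\begin{equation}\label{eq:series}
T^\Phi_\sigma(f_1,\dots,f_N)=\sum_\nu\jap{\nu}^{-L}\sum_\kk
2^{km}c_{k,\nu}\,U^0_{k_0}P_{k_0}G_{\kk,\nu},
\end{equation}
where
\[
G_{\kk,\nu}=u_1\cdots u_N,\qquad u_j=(U^j_{k_j}f_j)(\cdot+2^{-k}\nu_j).
\]
For Schwartz functions the series converges absolutely and uniformly. Its terms
make sense for all $f_j\in X^{p_j}$, and it will define the extension.

Let $b_j(l)=b_{p_j,l}(f_j)$, formed with the phase $\varphi_j$. Translations
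change amalgam norms by a bounded factor. So \eqref{eq:in} gives, uniformly in
$\nu$,
\begin{equation}\label{eq:uj}
\norm{u_j}_{p_j,2;r}\lesssim
\Lambda(r)^{|1/p_j-1/2|}(2^{k_j}r)^{n(1/p_j-1/2)_+}\,b_j(k_j),
\qquad r\geq r_{k_j}.
\end{equation}
Since $u_j=P_{k_j}u_j$, we may also apply \eqref{eq:bern} to $u_j$.

\begin{lem}\label{lem:reduction}
Suppose that for some $\eps>0$, uniformly in $\kk$ and $\nu$,
\begin{equation}\label{eq:goal}
2^{km}[P_{k_0}G_{\kk,\nu}]_{p_0,k_0}\lesssim
2^{-\eps d_0}\prod_{j=1}^N2^{-\eps d_j}b_j(k_j).
\end{equation}
Then $T^\Phi_\sigma$ is bounded. If $p_0\leq1$, the same conclusion holds when
the factor $2^{-\eps d_0}$ is replaced by $2^{-\eps k_0}$.
\end{lem}

\begin{proof}
For fixed $d_1,\dots,d_N$, H\"older's inequality and Proposition
\ref{prop:linear}(i) give
\begin{equation}\label{eq:holder}
\Big\Vert\Big(\prod_{j=1}^Nb_j(k-d_j)\Big)_k\Big\Vert_{\ell^{p_0}}
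\lesssim\prod_{j=1}^N\norm{f_j}_{X^{p_j}}.
\end{equation}
Fix $\nu$ and $(d_0,\dots,d_N)$. The corresponding terms of the inner sum in
\eqref{eq:series} have distinct values of $k_0$. By Proposition
\ref{prop:linear}(ii) and \eqref{eq:holder}, their sum has $X^{p_0}$ norm at
most a multiple of $2^{-\eps(d_0+\dots+d_N)}\prod_j\norm{f_j}_{X^{p_j}}$. Now
sum over $(d_0,\dots,d_N)$ and $\nu$, using the subadditivity of
$\norm{\cdot}_{X^{p_0}}^{\min(1,p_0)}$.

For the second statement, apply Proposition \ref{prop:linear}(ii) to each term
separately and add the $p_0$-th powers. Sum first in $k$, by \eqref{eq:holder},
and then in $k_0,d_1,\dots,d_N$ and $\nu$.
\end{proof}

\section{Boundedness of the multilinear operators}\label{sec:proofs}

It remains to check \eqref{eq:goal}. Fix $\kk$ and $\nu$, and write
$G=G_{\kk,\nu}$.

\subsection{Proof of Theorem \ref{thm:main}}
We are in setting (O), where $2^lr_l=2^{ls}$. By \eqref{eq:uj} and
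\eqref{eq:bern},
\[
\norm{u_j}_{p_j,2;r_{k_j}}\lesssim2^{k_jns(\theta_j-1/2)}b_j(k_j),\qquad
\norm{u_j}_{p_j,\infty;r_{k_j}}\lesssim2^{k_jns\theta_j}b_j(k_j).
\]
We pass to the common scale $r_k=2^{d_j(s-1)}r_{k_j}$. By \eqref{eq:scale} this
costs at most $2^{d_jn(s-1)_+\theta_j}$ in the second estimate. In the first it
costs a constant if $d_j\leq C_N$. Put $\eps=n\min(s,1)/2$ and
$A_j=2^{kns\theta_j}2^{-\eps d_j}b_j(k_j)$. Then
\begin{equation}\label{eq:factors}
\norm{u_j}_{p_j,\infty;r_k}\lesssim A_j,\qquad\text{and}\qquad
\norm{u_j}_{p_j,2;r_k}\lesssim2^{-kns/2}A_j\quad\text{if } d_j\leq C_N .
\end{equation}
Taking $r=r_{k_0}$ in \eqref{eq:out}, we also have
\[
[P_{k_0}G]_{p_0,k_0}\leq2^{k_0ns(\theta_0-1/2)}\norm{P_{k_0}G}_{p_0,2;r_{k_0}}.
\]

\textbf{Case I. $d_0\leq C_N$.} By \eqref{eq:two}, some $j\geq1$ has
$d_j\leq C_N$. Use the second estimate of \eqref{eq:factors} for that factor and
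the first for the others. H\"older's inequality gives
$\norm{G}_{p_0,2;r_k}\lesssim2^{-kns/2}\prod_jA_j$. Since $r_{k_0}$ is
comparable to $r_k$, \eqref{eq:bern} yields
\[
[P_{k_0}G]_{p_0,k_0}\lesssim2^{kns(\theta_0-1)}\prod_jA_j .
\]

\textbf{Case II. $d_0>C_N$.} Now two indices $j\geq1$ have $d_j\leq C_N$, so
H\"older's inequality gives $\norm{G}_{p_0,1;r_k}\lesssim2^{-kns}\prod_jA_j$.
Apply \eqref{eq:bern}, and then \eqref{eq:scale} with
$r_{k_0}/r_k=2^{d_0(1-s)}$:
\begin{align*}
[P_{k_0}G]_{p_0,k_0}&\lesssim2^{k_0ns\theta_0}\norm{G}_{p_0,1;r_{k_0}}
\lesssim2^{k_0ns\theta_0}\,2^{d_0n((1-s)(1/p_0-1))_+}\norm{G}_{p_0,1;r_k}\\
&\lesssim2^{\gamma d_0}\,2^{kns(\theta_0-1)}\prod_jA_j .
\end{align*}

Since $k=k_0+d_0$, in both cases we have shown that
\[
2^{km}[P_{k_0}G]_{p_0,k_0}\lesssim
2^{(m-m_1)k_0}\,2^{(m-m_1+\gamma)d_0}\prod_{j=1}^N2^{-\eps d_j}b_j(k_j).
\]
If $m\leq m_1$ and $\gamma<0$, this implies \eqref{eq:goal}, with a smaller
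$\eps$ if necessary. The same is true if $m\leq m_1$ and $N=1$, since then
$d_0\leq C_N$. In part (ii) we have $p_0<1$, $m-m_1+\gamma\leq0$ and $m-m_1<0$,
so the second statement of Lemma \ref{lem:reduction} applies. The negative
statement was proved in Section \ref{sec:sharp}. \qed

\subsection{Proof of Theorem \ref{thm:FIO}}
We are in setting (W). Condition \eqref{eq:KG} holds in case (i) as well, because
$1+1/n\leq(n+1)/2$. Put $a_j=(n-1)|1/p_j-1/2|$, so that
$m\leq-\sum_{j=0}^Na_j$. Among the index $0$ and the indices $j$ with $p_j=2$,
let $j_*$ be one for which $k_j$ is smallest. Set
\[
l=k_{j_*},\qquad r=2^{-l},\qquad R=2^{k-l},\qquad
\lambda(t)=\max\big(nt,(n-1)t\big).
\]
For $j\geq1$ let $\bar p_j=\max(p_j,2)$ and
$A_j=2^{ka_j}2^{-a_j(l-k_j)_+}b_j(k_j)$.

\smallskip
\textbf{The factors.} We claim that
\begin{equation}\label{eq:claim}
\norm{u_j}_{p_j,q;r}\lesssim R^{(1/p_j-1/2)_++\lambda(1/\bar p_j-1/q)}A_j,
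\qquad2\leq q\leq\infty .
\end{equation}
By \eqref{eq:uj} at the scale $2^{-k_j}$ and \eqref{eq:bern},
\begin{equation}\label{eq:own}
\norm{u_j}_{L^{p_j}}\leq\norm{u_j}_{p_j,\infty;2^{-k_j}}
\lesssim2^{k_ja_j}b_j(k_j).
\end{equation}
If $k_j<l$, then \eqref{eq:own} and \eqref{eq:scale} give
$\norm{u_j}_{p_j,\infty;r}\lesssim R^{-a_j}A_j$. This implies \eqref{eq:claim},
in which the exponent of $R$ is at least $-a_j$.

Let $k_j\geq l$, so that $1\leq2^{k_j}r\leq R$. Then \eqref{eq:uj} gives
$\norm{u_j}_{p_j,2;r}\lesssim R^{n(1/p_j-1/2)_+-a_j}A_j$, which is
\eqref{eq:claim} for $q=2$. If $p_j>2$, then \eqref{eq:own} gives
\eqref{eq:claim} for $q=p_j$, and logarithmic convexity gives it for
$2\leq q\leq p_j$. Finally, \eqref{eq:bern} extends it from $q=\bar p_j$ to all
larger $q$.

\smallskip
\textbf{The product.} Choose $q_1,\dots,q_N\in[2,\infty]$ with
$\sum_j1/q_j=1$, such that the numbers $1/\bar p_j-1/q_j$ are all non-negative
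or all non-positive, and such that $q_{j_*}=2$ if $j_*\geq1$. To do so, start
from $q_j=\bar p_j$. Move the numbers $1/q_j$ with $j\neq j_*$ towards $0$ if
the sum exceeds one, and towards $1/2$ otherwise. The sum reaches one because
$1/2<1\leq N/2$. We then have
\[
\norm{P_{k_0}G}_{p_0,2;r}\lesssim\prod_{j=1}^N\norm{u_j}_{p_j,q_j;r}.
\]
Indeed, if $j_*=0$, then $2^{k_0}r=1$, so \eqref{eq:bern} bounds the left-hand
side by $\norm{G}_{p_0,1;r}$, and H\"older's inequality applies. If $j_*\geq1$,
then \eqref{eq:bern} bounds it by $\norm{G}_{p_0,2;r}$. In that case we use
H\"older's inequality with $\sum_{j\neq j_*}1/q_j=1/2$, together with
$\norm{u_{j_*}}_{2,\infty;r}\lesssim\norm{u_{j_*}}_{2,2;r}$ from
\eqref{eq:bern}.

The scale $r$ is allowed in \eqref{eq:out}, since $l\leq k_0$. The weight there
equals $2^{la_0}=2^{ka_0}R^{-a_0}$, because $p_0>2$ forces $j_*=0$ and
$2^{k_0}r=1$. The function $\lambda$ is additive on numbers of one sign, and
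$\sum_j1/\bar p_j=1/p_0-E$. Hence \eqref{eq:claim} gives
\[
2^{km}[P_{k_0}G]_{p_0,k_0}\lesssim
R^{\tau}\prod_{j=1}^N2^{-a_j(l-k_j)_+}b_j(k_j),\qquad
\tau=E-a_0+\lambda\Big(\frac1{p_0}-E-1\Big).
\]
From $a_0\geq(n-1)(1/p_0-1/2)$ and \eqref{eq:KG} we obtain
\[
\tau\leq\max\Big(\frac1{p_0}-\frac{n+1}2-(n-1)E,\ -\frac{n-1}2-(n-2)E\Big)<0 .
\]
Finally, $d_j\leq(k-l)+(l-k_j)_+$ for $0\leq j\leq N$. By the choice of $l$, the
last term vanishes unless $j\geq1$ and $a_j>0$. Thus \eqref{eq:goal} holds for
small $\eps>0$, and Lemma \ref{lem:reduction} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BRRS} A.~Bergfeldt, S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach,
\emph{Multilinear oscillatory integrals and estimates for coupled systems of
dispersive PDEs}, arXiv:2302.00048. Statements and numbering refer to the arXiv
version.

\bibitem{CISY} A.~J.~Castro, A.~Israelsson, W.~Staubach and M.~Yerlanov,
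\emph{Regularity properties of Schr\"odinger integral operators and general
oscillatory integrals}, arXiv:1912.08316.

\bibitem{CM} R.~R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{FRS} C.~Fefferman, N.~M.~Rivi\`ere and Y.~Sagher, \emph{Interpolation
between $H^p$ spaces: the real method}, Trans. Amer. Math. Soc. \textbf{191}
(1974), 75--81.

\bibitem{Gold} D.~Goldberg, \emph{A local version of real Hardy spaces}, Duke
Math. J. \textbf{46} (1979), 27--42.

\bibitem{KMST1} T.~Kato, A.~Miyachi, N.~Shida and N.~Tomita, \emph{Bilinear
oscillatory Fourier multipliers}, arXiv:2404.10488.

\bibitem{KMST2} T.~Kato, A.~Miyachi, N.~Shida and N.~Tomita, \emph{On some
bilinear Fourier multipliers with oscillating factors, I and II},
arXiv:2412.14742 and arXiv:2412.20010.

\bibitem{KMT} T.~Kato, A.~Miyachi and N.~Tomita, \emph{Boundedness of
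multilinear pseudo-differential operators with symbols in the H\"ormander class
$S_{0,0}$}, arXiv:2105.14667.

\bibitem{KMTwave} T.~Kato, A.~Miyachi and N.~Tomita, \emph{Estimates for some
bilinear wave operators}, arXiv:2305.17870.

\bibitem{Miyachi} A.~Miyachi, \emph{On some Fourier multipliers for
$H^p(\R^n)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980),
157--179.

\bibitem{MT} A.~Miyachi and N.~Tomita, \emph{Bilinear pseudo-differential
operators with exotic symbols}, arXiv:1801.06744.

\bibitem{RRS} S.~Rodr\'iguez-L\'opez, D.~Rule and W.~Staubach, \emph{Global
boundedness of multilinear Fourier integral operators}, arXiv:1910.05824.

\bibitem{RS} K.~M.~Rogers and A.~Seeger, \emph{Endpoint maximal and smoothing
estimates for Schr\"odinger equations}, arXiv:0810.4651.

\bibitem{SSS} A.~Seeger, C.~D.~Sogge and E.~M.~Stein, \emph{Regularity
properties of Fourier integral operators}, Ann. of Math. (2) \textbf{134}
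(1991), 231--251.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Triebel} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser,
1983.

\end{thebibliography}

\end{document}
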